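\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\St}{\operatorname{St}}

\title{Monomialization of tropical germs by shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The monomialization theorem of Ruggiero and Shaw represents a weakly non-degenerate tropical germ by an isomorphism between two modifications of $\T^d$. We obtain this monomialization from an elementary shortest path argument, with no valued field and no analytic lifts. The original statement needs one correction: the target is modified along several tropical polynomials jointly, and this cannot always be done one polynomial at a time. We prove the uncorrected statement in dimension two and for triangular germs, and give a counterexample to it in every dimension $d\geq 3$.
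\end{abstract}

\maketitle

\section*{Introduction}

Over a valued field, an analytic germ with invertible linear part is a local isomorphism. When it is contracting, its orbit space is a Hopf manifold. Write $\T=\R\cup\{\infty\}$ and $\wedge$ for the minimum. The tropicalizations $f:(\T^d,\infty)\to(\T^d,\infty)$ of invertible germs are called \emph{weakly non-degenerate}. They need not be injective or surjective, as $(x_1\wedge x_2,x_2)$ shows.

In their study of tropical Hopf manifolds, Ruggiero and Shaw recover an isomorphism by modifying the source and the target. Their monomialization theorem \cite[Theorem B]{RS} makes the following assertion.
\begin{quote}
(M)\ \ For each weakly non-degenerate $f$, one can find regular modifications $\pi:X\to\T^d$ and $\eta:Y\to\T^d$ and, near $\infty$, an isomorphism $F:X\to Y$ with $f\circ\pi=\eta\circ F$ on the strict transform $\St(\pi)$.
\end{quote}
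Here \emph{regular} means composed of modifications along one tropical polynomial at a time. Their argument is the only one we know. It realizes $X$ as the tropicalized graph of a generic lift of $f$, using a lifting theorem of Osserman and Payne \cite{OP}. It then inverts the lift analytically and tropicalizes again.

The last step treats the inverse of a generic lift as generic, which it need not be. What survives is that $Y$ has degree one and lies on the modification along each coordinate of the tropical inverse. We call this a \emph{joint modification} (Definition \ref{def:joint}). Joint modifications include the tropicalized graphs used as re-embeddings in \cite{CM,Kal}. With this reading of the word ``regular'' for $\eta$, we prove (M) for all germs, with the same $X$, $Y$ and $F$ as in \cite{RS}.

\begin{introthm}\label{thm:main}
Let $f:(\T^d,\infty)\to(\T^d,\infty)$ be weakly non-degenerate. Let $\pi:X\to\T^d$ be the regular modification along $f_1,\dots,f_d$, and set $F(x,y)=(y,x)$ and $Y=F(X)$. Let $\eta:Y\to\T^d$ be the projection to $y$. Then, near $\infty$:
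\begin{enumerate}[(a)]
\item $\eta$ is a joint modification along explicit tropical polynomials $g_1,\dots,g_d$, and the isomorphism $F$ satisfies $f\circ\pi=\eta\circ F$ on $\St(\pi)$;
\item $\eta$ is a regular modification if $d\leq 2$, if $f$ is triangular, or if the divisors of the $g_i$ intersect properly.
\end{enumerate}
\end{introthm}

Triangular means that $f_i$ depends only on $x_1,\dots,x_i$. This covers the tropicalizations of all Poincar\'e--Dulac normal forms. We do not prove the literal statement (M) in general, because it is false, however $X$, $Y$ and $F$ are chosen.

\begin{introthm}\label{thm:counter}
For $d\geq 3$, statement \emph{(M)} fails for the contracting weakly non-degenerate germ
$$
f(x)=\big((x_1+1)\wedge(x_2+2),\ (x_2+1)\wedge(x_3+2),\ (x_3+1)\wedge(x_1+2),\ x_4+1,\dots,x_d+1\big).
$$
\end{introthm}

The proof of Theorem \ref{thm:main} uses only minima of real numbers and the basic rules of stable intersection. After a normalization, $f(x)=x\wedge h(x)$, and $g(y)$ solves the shortest path equation $x=y\wedge h(x)$. For linear germs, the normalization and the iteration defining $g$ are those of the tropical Jacobi method \cite{AGG}; see also the stable Cramer rule of \cite{RGST}. The minimal counterexample argument in Proposition \ref{prop:generic} is modelled on Knuth's extension of Dijkstra's algorithm \cite{Knu}.

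Theorem \ref{thm:counter} rests on a known phenomenon. Modifications of linear spaces along linear polynomials are principal extensions of matroids, and adding the intersection point of two lines is not a principal extension; see \cite{Mun} and \cite[Example 2.28]{Sha}. We show that this obstruction persists under arbitrary non-linear modifications.

\medskip

Section \ref{sec:basics} fixes the conventions. Theorem \ref{thm:main} is proved in Section \ref{sec:mono}. Theorem \ref{thm:counter} is proved in Section \ref{sec:counter}, which is the only part that uses a valued field and is not needed for Theorem \ref{thm:main}.

\section{Basics}\label{sec:basics}

\subsection{Stable intersections}

Tropical varieties are finite rational polyhedral complexes, pure dimensional and balanced, with positive weights. Those we consider in $\T^n$ are the closures of their parts in $\R^n$, so we mostly work in $\R^n$. Inequalities and minima of vectors are taken coordinatewise.

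A tropical polynomial $P$ is a minimum of finitely many \emph{terms} $c+\langle I,x\rangle$ with distinct exponents $I\in\N^n$. It is concave and non-decreasing. Its hypersurface $\dv(P)$ is the set where at least two terms are minimal, or equivalently where $P$ is not locally affine.

We use the following standard facts; see \cite[Section 2]{JY}, \cite[Section 3.6]{MS} and \cite{AR}. Stable intersection is local, commutative and associative. The product $V\cdot\dv(P)$ is the divisor of $P|_V$, so it depends only on this restriction. For a product $Z=\dv(P_1)\cdots\dv(P_r)$ we also have:
\begin{enumerate}[(S1)]
\item $Z\subseteq\bigcap_i\dv(P_i)$. Suppose that at some point each $P_i$ has exactly two minimal terms, and that the $r$ differences of their exponents are part of a basis of $\Z^n$. Then, near that point, $Z=\bigcap_i\dv(P_i)$ with weight one.
\item Move some of the coefficients by $\varepsilon v$, with $v$ generic. As $\varepsilon\to0^+$, the resulting products converge to $Z$. The weight of a facet of $Z$ is the sum of the weights of the facets converging to it.
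\end{enumerate}
Fact (S2) is the displacement rule. If the coefficients are regarded as extra coordinates, moving them amounts to translating an affine subspace.

\subsection{Tropical modifications}

We follow \cite[Sections 1.4 and 1.5]{RS}. The modification of $V\subseteq\R^n$ along a polynomial $P$ is the projection to $V$ of
$$
(V\times\R)\cdot\dv(u\wedge P),
$$
where $u$ is a new coordinate. This variety is the graph of $P|_V$ together with vertical facets above its divisor. A \emph{regular modification} is a composition of such maps, and its \emph{strict transform} is the iterated graph.

A \emph{morphism} is a map whose coordinates are monomials $c+\langle I,x\rangle$ with $I\in\N^n$. An \emph{isomorphism} is a morphism whose inverse is also a morphism.

\begin{defi}\label{def:joint}
Let $g=(g_1,\dots,g_k)$ be tropical polynomials in $y\in\R^d$, and let $U\subseteq\R^d$ be open. Set $G_i=\dv(x_i\wedge g_i(y))\subset\R^d\times\R^k$. A \emph{joint modification} of $U$ along $g$ is the projection to $U$ of a $d$-dimensional tropical variety $Y\subset U\times\R^k$ such that
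\begin{enumerate}[(a)]
\item $Y\subseteq G_1\cap\dots\cap G_k$;
\item $Y$ contains the graph of $g$ with weight one.
\end{enumerate}
\end{defi}

Condition (a) says that, for each $i$, the map $(y,x)\mapsto(y,x_i)$ sends $Y$ into the regular modification along $g_i$. In particular the projection is one-to-one outside the divisors of the $g_i$. The regular modification $G_1\cdots G_k$ is a joint modification. It is the only one when these divisors intersect properly, for instance when $k=1$; see Subsection \ref{ssec:regular}.

\section{Monomialization}\label{sec:mono}

\subsection{Normal form and inverse}

By definition, a tropical germ is given near $\infty$ by tropical polynomials without constant term. Let $a_{ij}\in\T$ be the coefficient of $x_j$ in $f_i$. All we use of weak non-degeneracy is that the tropical determinant $\min_\sigma\sum_i a_{i\sigma(i)}$ is finite. Set $\Omega=(0,\infty)^d$.

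\begin{lem}\label{lem:normal}
After permuting and translating coordinates in the source and the target, we have $f_i=x_i\wedge h_i(x)$ on $\Omega$. Here $h_i$ is a tropical polynomial, possibly empty, which has non-negative coefficients, has no constant term, and does not involve $x_i$.
\end{lem}

\begin{proof}
Permute the $x_j$ so that the identity attains the tropical determinant, and translate the target so that $a_{ii}=0$. Give the arrow $i\to j$ the length $a_{ij}$. No cycle has negative length, by minimality of the identity. So the least length $p_i$ of a possibly empty path starting at $i$ is finite, and $p_i\leq a_{ij}+p_j$. Moving the origins of the source and the target to $p$ turns $a_{ij}$ into $a_{ij}+p_j-p_i\geq0$.

Now move both origins to $(R,\dots,R)$. This adds $(k-1)R$ to the coefficients of degree $k$. For large $R$, all coefficients are non-negative and the polynomial expression of $f$ is valid on $\Omega$. Any term of $f_i$ involving $x_i$, other than $x_i$ itself, now exceeds $x_i$ on $\Omega$ and can be dropped.
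\end{proof}

We keep these coordinates from now on. Define tropical polynomial maps by
$$
g^{(0)}(y)=y,\qquad g^{(k+1)}(y)=y\wedge h\big(g^{(k)}(y)\big),\qquad g=g^{(d)}.
$$

\begin{lem}\label{lem:fixed}
For $y\in\Omega$ we have $g(y)\in\Omega$ and $g(y)=y\wedge h(g(y))$.
\end{lem}

\begin{proof}
The points $z^k=g^{(k)}(y)$ lie in $\Omega$, and they decrease with $k$ because $h$ is monotone. Say that $i$ \emph{drops} at time $k$ if $z_i^k<z_i^{k-1}$. If this happens with $k\geq2$, then $z_i^k=m(z^{k-1})<m(z^{k-2})$ for some term $m$ of $h_i$. So some variable $j$ of $m$ drops at time $k-1$, and $z_j^{k-1}\leq z_i^k$.

Repeating this, we find $k$ indices which drop at times $1,\dots,k$ to non-decreasing values. They are distinct, since successive drops of one index reach strictly decreasing values. Hence $k\leq d$, and $z^{d+1}=z^d$.
\end{proof}

\begin{ex}
For $f=(x_1\wedge x_2,\ x_2\wedge x_3,\ x_3\wedge x_1)$ we get $g_i=y_1\wedge y_2\wedge y_3$ for all $i$.
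\end{ex}

\subsection{Construction of the monomialization}

The regular modification along $f_1,\dots,f_d$ is
$$
X=\dv(P_1)\cdots\dv(P_d),\qquad P_i=x_i\wedge y_i\wedge h_i(x).
$$
On $X$ we have $y\geq f(x)$, so $\pi^{-1}(\Omega)=X\cap(\Omega\times\Omega)$.

Let $c$ be the vector of coefficients of $h$. Call $c$ \emph{generic} if the points of $\bigcap_i\dv(P_i)$ where some $P_i$ has at least three minimal terms form a set of dimension less than $d$. This holds outside finitely many hyperplanes. Indeed, each term of $P_i$ other than $x_i$ contains a quantity that occurs nowhere else, namely $y_i$ or its own coefficient. Ties between terms therefore impose independent conditions on $(x,y,c)$.

\begin{prop}\label{prop:generic}
Assume that $c$ is generic with positive entries. Let $(x,y)\in\Omega\times\Omega$ lie on every $\dv(P_i)$, and set $z=g(y)$. Then:
\begin{enumerate}[(a)]
\item $x\geq z$;
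\item $x_i=z_i$ whenever $y\notin\dv(g_i)$.
\end{enumerate}
Moreover, over $y\in\Omega\setminus\bigcup_i\dv(g_i)$, the variety $X\cap(\Omega\times\Omega)$ is the graph $x=g(y)$ with weight one.
\end{prop}

\begin{proof}
Since $c$ is positive, a term of $h$ is strictly larger on $\Omega$ than each variable occurring in it.

(a) Suppose not, and choose $i$ with $x_i<z_i$ and $x_i$ as small as possible. Some other term of $P_i$ is at most $x_i$. It is not $y_i$, because $y_i\geq z_i$. So it is a term $m$ of $h_i$, and
$$
m(x)\leq x_i<z_i\leq m(z)
$$
by Lemma \ref{lem:fixed}. Hence $x_j<z_j$ for some variable $j$ of $m$. But $x_j<m(x)\leq x_i$, which contradicts the choice of $i$.

(b) We treat the indices in order of increasing $z_i$. Assume that $g_i$ is affine near $y$. By Lemma \ref{lem:fixed}, some term $m$ of $y_i\wedge h_i(x)$ takes the value $z_i$ at $(z,y)$. The function
$$
y'\longmapsto m(g(y'),y')-g_i(y')
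$$
is concave and non-negative near $y$, and it vanishes at $y$. So it vanishes near $y$.

The graph of $g$ lies on every $\dv(P_j)$, again by Lemma \ref{lem:fixed}. If there were two such terms $m$, then $P_i$ would have three minimal terms on a $d$-dimensional piece of this graph. By genericity, $m$ is unique.

If $m$ is not $y_i$, then $m\circ g$ is a sum of concave functions which is affine near $y$. So $g_j$ is affine near $y$ for each variable $j$ of $m$. As $z_j<z_i$, induction gives $x_j=z_j$. Thus, in either case, $m$ takes the value $z_i$ at $(x,y)$. By (a), all other terms of $y_i\wedge h_i(x)$ are larger than $z_i$ there. Since $P_i$ has two minimal terms, $x_i=z_i$.

Finally, let $y$ avoid all the $\dv(g_i)$. By (b), the only possible point over $y$ is $(z,y)$. At this point $P_i$ has exactly two minimal terms: $x_i$, and a term involving only $y_i$ or variables $x_j$ with $z_j<z_i$. With the indices ordered by increasing $z_i$, the $x$-components of the differences of exponents form a unitriangular matrix. We conclude by (S1).
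\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The strict transform $\St(\pi)$ is the graph of $f$, so $f\circ\pi=\eta\circ F$ on it. It remains to check Definition \ref{def:joint} for the part of $Y$ in $\Omega\times\Omega$.

Replace $c$ by $c+\varepsilon v$, with $v$ generic and positive, and write $X^\varepsilon$ and $g^\varepsilon$ for the resulting objects. Proposition \ref{prop:generic} applies to them for small $\varepsilon>0$. The exponents of $g_i^\varepsilon$ do not depend on $\varepsilon$, and its coefficients converge to those of $g_i$.

Parts (a) and (b) of the proposition say that $x_i\wedge g_i^\varepsilon(y)$ has at least two minimal terms at each point of $X^\varepsilon\cap(\Omega\times\Omega)$. This is a closed condition on the point and the coefficients. By (S2), $x_i\wedge g_i(y)$ has the same property on $X\cap(\Omega\times\Omega)$. This is condition (a) of Definition \ref{def:joint}. It gives $x\geq g(y)\in\Omega$, so this part of $Y$ is closed, and hence a tropical variety, in $\Omega\times\R^d$.

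Now let $y_0\in\Omega$ avoid all the $\dv(g_i)$. There is a ball $B$ around $y_0$ on which, for small $\varepsilon\geq 0$, each $g_i^\varepsilon$ has a single minimal term with a fixed exponent. Over $B$, the variety $X^\varepsilon\cap(\Omega\times\Omega)$ is the graph of $g^\varepsilon$ with weight one. By (S2), $X$ contains the graph of $g$ over $B$ with weight one. This is condition (b).
\end{proof}

\subsection{Regularity of the second modification}\label{ssec:regular}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
\emph{Triangular germs.} Here $h_i$ depends only on $x_1,\dots,x_{i-1}$. The same product $\dv(P_1)\cdots\dv(P_d)$ then describes the regular modification of the $y$-space along the successive polynomials $y_i\wedge h_i(x_1,\dots,x_{i-1})$.

\smallskip
\emph{Dimension two.} Here $h_1=h_1(x_2)$ and $h_2=h_2(x_1)$. On $\dv(P_2)\cap(\Omega\times\Omega)$ we have $x_2\wedge h_2(x_1)=y_2\wedge h_2(x_1)$ and $h_1(h_2(x_1))\geq x_1$. A monotone function of one variable commutes with $\wedge$, so
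$$
x_1\wedge h_1(x_2)=x_1\wedge h_1\big(x_2\wedge h_2(x_1)\big)=x_1\wedge h_1\big(y_2\wedge h_2(x_1)\big)=x_1\wedge h_1(y_2).
$$
We may therefore replace $P_1$ by $x_1\wedge y_1\wedge h_1(y_2)$ in the product. Thus $\eta$ is the modification along $y_1\wedge h_1(y_2)$ followed by the one along $y_2\wedge h_2(x_1)$.

\smallskip
\emph{Proper intersections.} Assume that any $r$ of the divisors $\dv(g_i)$ meet in codimension at least $r$. We show that the joint modification along $g$ is unique, and so equals $\prod_iG_i$. Take a polyhedral subdivision of the base in which these divisors are subcomplexes. Then $\bigcap_iG_i$ is made of the cells
$$
\sigma(\tau,I)=\{y\in\tau,\ \ x_i\geq g_i(y)\text{ for }i\in I,\ \ x_i=g_i(y)\text{ for }i\notin I\},
$$
where $\tau$ is a cell of $\bigcap_{i\in I}\dv(g_i)$. They have dimension at most $d$.

The $d$-cells with $I=\emptyset$ have weight one. If $\sigma(\tau,I)$ is a $d$-cell and $i\in I$, then $\tau$ lies on no divisor with index outside $I$. So all other $d$-cells containing $\sigma(\tau,I\setminus\{i\})$ have index set $I\setminus\{i\}$. Balancing along this face determines the weight of $\sigma(\tau,I)$ by induction on $|I|$.
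\end{proof}

\section{Germs with no regular monomialization}\label{sec:counter}

\subsection{Linear parts of monomials}

Let $\K=\mathbb{C}((t^\R))$ with its valuation $\nu$, and let $\mm\subset\K[\bx_1,\dots,\bx_d]$ be the ideal of the origin. We use the following result \cite[Theorem 3.6.1]{MS}; see also \cite{OP}. If $V$ and $W$ are subvarieties of a torus, then $\operatorname{Trop}(V\cap sW)=\operatorname{Trop}(V)\cdot\operatorname{Trop}(W)$ for a Zariski dense set of torus elements $s$ with $\nu(s)=0$.

Let $\pi:X\to\T^d$ be any regular modification. Its coordinates are $u_i=x_i$ for $i\leq d$, followed by $u_{d+1},\dots,u_n$, where $u_k$ comes from a polynomial $Q_k(u_1,\dots,u_{k-1})$. Apply the result above at each step, to the cylinder over the previous stage and the graph of a lift of $Q_k$. We obtain polynomials
$$
\bu_i=\bx_i\quad(i\leq d),\qquad \bu_k=\sum_I\alpha_I\,\bu_1^{I_1}\cdots\bu_{k-1}^{I_{k-1}}\quad(k>d),
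$$
such that $X$ is the closure of $\nu(\bu(\K^d))$.

Translating by $s$ multiplies the $\alpha_I$ by distinct characters of $s$. So we may also require finitely many given non-zero linear forms in the $\alpha_I$ not to vanish. In particular we can arrange the following, for $k>d$ and $j,j'<k$.
\begin{enumerate}
\item[(G)] If $\bu_k\in\mm^2+(\bu_j,\bu_{j'})$, then every summand of $\bu_k$ lies in this ideal.
\end{enumerate}

Set $\mu=x_1\wedge\dots\wedge x_d$. The only point of $X$ over $\infty$ is $o=\nu(\bu(0))$, and the sets $\{\mu>R\}$ form a basis of its neighborhoods. A monomial $m=c+\langle I,u\rangle$ lifts to $\bm=t^c\bu^I$. Call $m$ \emph{vanishing} if $m(o)=\infty$, that is, if $\bm\in\mm$. In that case let $\ell_X(m)$ be the linear part of $\bm$.

If $\ell_X(m)\neq0$, exactly one factor of $\bm$ lies in $\mm$. So $\ell_X(m)$ is proportional to the linear part of a vanishing coordinate that occurs in $m$.

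\begin{lem}\label{lem:span}
Let $m,m_1,\dots,m_r$ be vanishing monomials, with $r\geq0$. Then $\ell_X(m)$ lies in the span of the $\ell_X(m_j)$ if and only if there is a constant $C$ such that
$$
m\geq(m_1\wedge\dots\wedge m_r\wedge2\mu)-C\quad\text{on $X$ near $o$.}
$$
\end{lem}

\begin{proof}
If $\bm\equiv\sum_j\lambda_j\bm_j$ modulo $\mm^2$, the bound follows from the ultrametric inequality. Otherwise choose $\xi\in\K^d$ killed by every $\ell_X(m_j)$ but not by $\ell_X(m)$. Consider the points $\nu(\bu(\lambda\xi))$ as $\nu(\lambda)\to\infty$. There $m=\nu(\lambda)+O(1)$, while $2\mu$ and the $m_j$ are at least $2\nu(\lambda)-O(1)$.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The tropical determinant of $f$ is attained only by the identity, so $f$ is weakly non-degenerate. It is contracting because it increases $\mu$ by at least $1$.

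Suppose that $\pi$, $\eta$ and $F$ are as in (M), and identify $X$ and $Y$ near $\infty$ by $F$. The two varieties then carry the same monomial functions. The coordinates $x_i$ of $\pi$ and $y_i$ of $\eta$ are vanishing monomials on both, so $\min_i x_i$ and $\min_i y_i$ differ by a bounded amount. By Lemma \ref{lem:span}, the maps $\ell_X$ and $\ell_Y$ therefore define the same linear dependence relation on vanishing monomials.

\smallskip
\emph{The configuration, read on $X$.} Each point of $X$ is at least as large, coordinatewise, as the point of $\St(\pi)$ with the same image under $\pi$. Monomials are monotone, so $y_i\geq f_i(x)$ near $o$, with equality on $\St(\pi)$.

Let $i\in\{1,2,3\}$, with indices taken modulo $3$. By Lemma \ref{lem:span}, $\ell_X(y_i)$ lies in the span of $\ell_X(x_i)$ and $\ell_X(x_{i+1})$. It is a multiple of neither. To see this, take the point of $\St(\pi)$ where one of $x_i,x_{i+1}$ equals $R$ and all other $x_j$ equal $2R$. There $y_i\leq R+2$, while the other of the two variables and $2\mu$ both equal $2R$. For $j>3$, the lemma shows that $\ell_X(y_j)$ is a multiple of $\ell_X(x_j)$.

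\smallskip
\emph{The contradiction, read on $Y$.} The lines $L_i=\K\,\ell_Y(x_i)$ are independent. By the above, for $i\leq3$ the form $\ell_Y(y_i)$ lies in $L_i+L_{i+1}$ but on neither line. No $\ell_Y(y_j)$ spans $L_1$, $L_2$ or $L_3$.

For $i\leq3$, let $v_i$ be the first vanishing coordinate of $Y$ whose linear part spans $L_i$. It exists since $x_i$ is a monomial on $Y$, and it comes after all the $y_j$. By cyclic symmetry we may assume that $v_3$ comes after $v_1$ and $v_2$. Then $\ell_Y(v_3)$ lies in both of the planes
$$
L_2+L_3=\big\langle\ell_Y(v_2),\ell_Y(y_2)\big\rangle,\qquad L_3+L_1=\big\langle\ell_Y(v_1),\ell_Y(y_3)\big\rangle,
$$
and each is spanned by linear parts of earlier coordinates.

By (G), every summand in the lift of $v_3$ vanishes at the origin and has its linear part in both planes, hence in $L_3$. One of these linear parts is non-zero. So an earlier coordinate has a linear part spanning $L_3$, contrary to the choice of $v_3$.
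\end{proof}

One may ask whether it is enough to allow modifications along rational functions in (M). We leave this open for arbitrary $X$ and $Y$. For the variety $Y$ of \cite{RS} and Theorem \ref{thm:main}, adding the coordinates $x_i$ one at a time does not work even in this sense.

\begin{ex}
Let
$$
f=\big(x_1\wedge2x_2\wedge(x_2+x_3)\wedge x_5,\ \ x_2\wedge2x_1\wedge(x_1+x_3)\wedge x_4,\ \ x_3,\ x_4,\ x_5\big).
$$
On $Y$ we have $x_j=y_j$ for $j\geq3$. Take $0<x_4<x_3$ and $2x_3<y_1<x_1\wedge x_5$, and set $y_2=x_4$. By (S1), both $x_2=x_3$ and $x_2=y_1-x_3$ give points of $Y$. So forgetting $x_2$ is at least two-to-one over a set of full dimension $5$, and by symmetry so is forgetting $x_1$. Whichever of $x_1,x_2$ is added last, that step is not the modification along a function.
\end{ex}

\end{document}
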